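\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\rk}{rk}

\title{Hereditarily indecomposable continua\\ with any number of composants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A composant of a continuum is the union of all proper subcontinua through a given point. We prove in ZFC that for every cardinal $\lambda\geq 1$ there is a hereditarily indecomposable Hausdorff continuum with exactly $\lambda$ composants. This settles two problems arising from work of Bellamy and Smith: to find the possible numbers of composants of an indecomposable continuum, and to decide whether a hereditarily indecomposable continuum can have only one.
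\end{abstract}

\section{Introduction}

A \textit{continuum} is a non-empty compact connected Hausdorff space. It is \textit{indecomposable} if it is not the union of two proper subcontinua, and \textit{hereditarily indecomposable} if all of its subcontinua are indecomposable. The \textit{composant} of a point is the union of the proper subcontinua containing it. The composants of a non-degenerate indecomposable continuum partition it into dense sets.

Composants are the basic tool for finding unusual connected sets inside such a continuum. A connected space is \textit{widely-connected} if all of its connected subsets with more than one point are dense. Swingle \cite{swi} obtained the first example by selecting one point from each composant of an indecomposable plane continuum. Lipham \cite{lip1} found a completely metrizable example in the bucket-handle continuum, and showed that any such example meets some composant in an uncountable set. Selections like Swingle's are possible because composants are plentiful. By a theorem of Mazurkiewicz \cite{maz}, a non-degenerate metrizable indecomposable continuum has exactly $\mathfrak c=2^{\aleph_0}$ of them.

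Without metrizability, other numbers occur. Smith \cite{smi1} realized $2^\kappa$ for every infinite $\kappa$, and these continua yield arbitrarily large widely-connected spaces \cite{lip2}. Bellamy \cite{bel1} constructed indecomposable continua with one and with two composants, and Anderson \cite{and} made the first of these separable. Smith \cite{smi2} constructed a hereditarily indecomposable continuum with two composants. The composants of $\beta[0,\infty)\setminus[0,\infty)$ correspond to the near-coherence classes of ultrafilters \cite{mio,bla}. Their number is finite or $2^{\mathfrak c}$ \cite{bb}, and there are models in which it is two or three \cite{mil}.

Two problems remained from this work (see \cite{bel1,bel2,smi2}). \textit{Which cardinals occur as the number of composants of an indecomposable continuum? Can a hereditarily indecomposable continuum have only one composant?} To our knowledge, no ZFC example with three or with $\aleph_0$ composants was known, hereditarily indecomposable or not. As for the second problem, the usual way to merge two composants is to identify a point of one with a point of the other, and this creates decomposable subcontinua. We solve both problems.

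\begin{main}
For every cardinal $\lambda\geq 1$ there is a non-degenerate hereditarily indecomposable continuum with exactly $\lambda$ composants.
\end{main}

The outline of the construction is Bellamy's. We take the inverse limit of continua $K_\alpha$, $\alpha<\omega_1$, each a retract of the next, so that the eventually constant threads form one composant. Bellamy retracts $K_{\alpha+1}\setminus K_\alpha$ into a single composant of $K_\alpha$, and the remaining threads form a second composant. To preserve several composants, we let $K_{\alpha+1}\setminus K_\alpha$ retract into a large family of them. We then choose the families at limit stages so that only the prescribed composants survive for $\omega_1$ steps. That choice is modeled on the classical construction of Aronszajn trees from coherent sequences; compare \cite{tod}.

Section 2 provides hereditarily indecomposable covers with a lifting property. Sections 3 and 4 contain the successor and limit steps. The case $\lambda=1$ is proved in Section 5, and the case $\lambda\geq2$ in Section 6.

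\section{Hereditarily indecomposable covers}

All maps are continuous and all compact spaces are Hausdorff. Call a compact space \textit{HI} if any two of its subcontinua that intersect are comparable by inclusion. For continua this is hereditary indecomposability. The property passes to inverse limits and to products with zero-dimensional compact spaces. We often use the fact that, on an inverse limit of compact spaces, the real maps factoring through some term are uniformly dense. For this and other standard facts, see \cite{eng}.

Let $N$ be the zigzag obtained from
\[
N_0=(-\infty,2]\times\{0\},\qquad N_1=[0,3]\times\{1\},\qquad N_2=[1,\infty)\times\{2\}
\]
by identifying $\langle 2,0\rangle$ with $\langle 2,1\rangle$, and $\langle 1,1\rangle$ with $\langle 1,2\rangle$. Let $\nu:N\to\mathbb R$ be the first coordinate. Each number outside $[0,3]$ has exactly one preimage. Say that $f:X\to\mathbb R$ \textit{folds} if $f=\nu\circ g$ for some map $g:X\to N$. The first proposition is a form of the Krasinkiewicz--Minc criterion \cite{km}.

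\begin{proposition}\label{fold}
Let $X$ be compact. If $X$ is HI, then every real map on $X$ folds. Conversely, if there is a uniformly dense set of real maps on $X$, each of which folds or is non-negative, then $X$ is HI.
\end{proposition}

\begin{proof}
Let $X$ be HI and let $f:X\to\mathbb R$. Let $A$ be the union of the components of $\{f\leq2\}$ that meet $\{f\leq0\}$. Let $B$ be the union of the components of $\{f\geq1\}$ that meet $\{f\geq3\}$. Components of these two kinds are incomparable, so $A\cap B=\varnothing$. The set $A$ is the intersection of the relatively clopen subsets of $\{f\leq2\}$ that contain $\{f\leq0\}$, and similarly for $B$. By compactness there are disjoint sets $X_0\supseteq\{f\leq 0\}$ and $X_2\supseteq\{f\geq3\}$, clopen in $\{f\leq2\}$ and $\{f\geq1\}$ respectively. Let $X_1$ be the closure of $X\setminus(X_0\cup X_2)$. Then $0\leq f\leq3$ on $X_1$, while $f=2$ on $X_0\cap X_1$ and $f=1$ on $X_1\cap X_2$. So $g(x)=\langle f(x),k\rangle$ for $x\in X_k$ defines the required map.

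Conversely, let $M$ and $M'$ be subcontinua with $a\in M\setminus M'$ and $b\in M'\setminus M$. By Urysohn's Lemma and density, there is a map $f=\nu\circ g$ with $f(a)<0$, $f(b)>3$, $f<2$ on $M$, and $f>1$ on $M'$. Connectedness gives $g[M]\subseteq N_0$ and $g[M']\subseteq N_2$. Hence $M\cap M'=\varnothing$.
\end{proof}

Let $X$ be a continuum, and let $f:X\to\mathbb R$ be negative at $x_0$. The compact space
\[
X\times_fN=\{\langle x,n\rangle\in X\times N:f(x)=\nu(n)\}
\]
has just one point over $x_0$. Let $X^f$ be the component of that point. The composition of $f$ with the projection $X^f\to X$ folds.

\begin{proposition}\label{step}
The projection $X^f\to X$ is onto, and every map from an HI continuum into $X$ lifts to $X^f$.
\end{proposition}

\begin{proof}
Let $G$ be a clopen subset of $X\times_fN$ containing the point over $x_0$. Where $\langle f(x),k\rangle\in N_k$, let $c_k(x)$ be $1$ or $0$ according as $\langle x,\langle f(x),k\rangle\rangle$ is in $G$ or not. The formulas $c_0$ on $\{f\leq1\}$, $c_0-c_1+c_2$ on $\{1\leq f\leq2\}$, and $c_2$ on $\{f\geq2\}$ agree on overlaps. They define a map $X\to\mathbb Z$, which must be constantly $1$. So $G$ meets every fiber. By compactness, so does the intersection of all such $G$, which is $X^f$.

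Let $Q$ be an HI continuum and $\varphi:Q\to X$. By Proposition \ref{fold}, $\varphi$ lifts to $X\times_fN$. If $f\varphi$ takes a value outside $[0,3]$, then this lift meets $X^f$, and so lies in $X^f$. Otherwise $\varphi$ has a lift $\varphi_1$ that uses only $N_1$. Pick $y\in Q$ and $\langle\varphi(y),n\rangle\in X^f$. If $n\in N_1$, then $\varphi_1$ is as required. Suppose $n\in N_0$. If $f\varphi\leq2$ everywhere, then the lift that uses only $N_0$ is as required. If not, the component of $y$ in $\{f\varphi\leq2\}$ meets $\{f\varphi=2\}$ by boundary bumping. Its lift through $N_0$ joins $\langle\varphi(y),n\rangle$ to $\varphi_1[Q]$, so $\varphi_1[Q]\subseteq X^f$. The case $n\in N_2$ is symmetric.
\end{proof}

From now on, $\Lambda$ is a non-empty zero-dimensional compact space. Write $X^\Lambda$ for the space of maps $\Lambda\to X$ with the compact-open topology, and identify $X$ with the set of constant maps. Maps $Q\to X^\Lambda$ correspond to maps $\Lambda\times Q\to X$. Call such a map \textit{anchored} if some continuum in $X^\Lambda$ contains its image and a constant. When $X$ is a continuum, every map $Q\to X\subseteq X^\Lambda$ is anchored.

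Every continuum is an image of an HI continuum \cite{mt,hmp}. We need a version of this fact with lifts.

\begin{proposition}\label{cover}
Let $Y$ be a continuum, and let $\varphi_1,\dots,\varphi_k$ be anchored maps from HI continua into $Y^\Lambda$. There are an HI continuum $Z$ and a surjection $q:Z\to Y$ such that each $\varphi_j$ lifts to an anchored map into $Z^\Lambda$. If $Y$ is metrizable, then $Z$ can be taken metrizable.
\end{proposition}

\begin{proof}
We build a well-ordered inverse system of continua $X_\xi$ and surjections, with $X_0=Y$. At limit stages we take inverse limits. At successor stages we put $X_{\xi+1}=X_\xi^f$ for some $f$ that takes a negative value. The recursion runs through $\omega$ blocks. For each block, fix a uniformly dense set of real maps on the continuum at the start of the block, and treat in turn the pullbacks of those that take a negative value. The final limit $Z$ is HI by Proposition \ref{fold}. If $Y$ is metrizable, all blocks can be countable.

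Along the way we choose continua $W_\xi$ with $X_\xi\subseteq W_\xi\subseteq X_\xi^\Lambda$, each projecting into the earlier ones, and compatible lifts $\varphi_j^\xi$ of $\varphi_j$ with values in $W_\xi$. The hypothesis provides $W_0$. Limit stages are automatic, because $X\mapsto X^\Lambda$ commutes with inverse limits. If $\Lambda$ is a single point, then $W_\xi=X_\xi$ and Proposition \ref{step} handles the successor stages. So the proposition holds in that case.

For a successor stage in general, apply that case to $W_\xi$. We get an HI continuum $T$, a surjection $h:T\to W_\xi$, and maps $\chi_j$ with $h\chi_j=\varphi_j^\xi$. The space $\Lambda\times T$ is HI, so by Proposition \ref{fold} the map $\langle s,t\rangle\mapsto h(t)(s)$ lifts to $X_\xi\times_fN$. Choose $t_0$ such that $h(t_0)$ is the constant $x_0$. The lift sends all of $\Lambda\times\{t_0\}$ to the unique point over $x_0$. Since $T$ is connected, the lift has values in $X_{\xi+1}$. It therefore defines $h':T\to X_{\xi+1}^\Lambda$ with $h'(t_0)$ constant. Put $W_{\xi+1}=h'[T]\cup X_{\xi+1}$ and $\varphi_j^{\xi+1}=h'\chi_j$.
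\end{proof}

\begin{proposition}\label{sweep}
In Proposition \ref{cover}, let $Y_1\subseteq Y_2$ be subcontinua of $Y$. We can arrange in addition that there is $w\in Z$, with $q(w)\in Y_1$, such that for $j=1,2$ and every subcontinuum $A\ni w$ of $Z$,
\[
q[A]\not\subseteq Y_j\quad\text{implies}\quad Y_j\subseteq q[A\setminus\{w\}].
\]
\end{proposition}

\begin{proof}
List a dense subset of $Y_1$ as $y_\xi$, $\xi<\tau_1$, and a dense subset of $Y_2$ as $y_\xi$, $\tau_1\leq\xi<\tau_2$. Use countable lists if $Y$ is metrizable. Let $C_\xi$ be $Y_1$ for $\xi<\tau_1$, let it be $Y_2$ for $\tau_1\leq\xi<\tau_2$, and let $C_{\tau_2}=Y$. Let $J$ be the ordered continuum obtained from the ordinals $\leq\tau_2$ by inserting an interval between each $\xi$ and $\xi+1$. The set
\[
\Gamma=\bigcup_{\xi\leq\tau_2}\big(\{\xi\}\times C_\xi\big)\ \cup\ \bigcup_{\xi<\tau_2}\big([\xi,\xi+1]\times\{y_\xi\}\big)
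\]
is closed in $J\times Y$, and it is connected by transfinite induction. Identify $Y$ with $\{\tau_2\}\times Y$ and apply Proposition \ref{cover} to $\Gamma$. Let $q$ be the composition $Z\to\Gamma\to Y$, and let $w$ lie over $\langle0,y_0\rangle$.

If $w\in A$ and $q[A]\not\subseteq Y_j$, then the image of $A$ in $J$ contains $[0,\tau_j]$. So its image in $\Gamma$ contains $\langle\xi+\frac12,y_\xi\rangle$ for all $\xi<\tau_j$. The part of $A$ over $[\frac12,\tau_2]$ is compact and misses $w$. Its image in $Y$ contains a dense subset of $Y_j$, and hence all of $Y_j$.
\end{proof}

\section{Frames and the extension $K'$}

Let $K$ be a continuum. Consider non-degenerate HI continua $L_m$, $m<\omega$, and maps
\[
\iota_m:L_m\to L_{m+1},\qquad \theta_m:\Lambda\times L_m\to L_{m+1},\qquad e_m:\Lambda\times L_m\to K
\]
such that $e_{m+1}(i,\iota_my)=e_m(i,y)$. For $i\in\Lambda$, the set
\[
E(i)=\bigcup_{m<\omega}e_m[\{i\}\times L_m]
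\]
is an increasing union of continua. A \textit{track} is a sequence $\langle i_m,y_m\rangle\in\Lambda\times L_m$, defined from some index on, in which each step is of at least one of two kinds:
\begin{itemize}
\item a \textit{plain step}, where $i_{m+1}=i_m$ and $y_{m+1}=\iota_my_m$;
\item a \textit{switch}, where $y_{m+1}=\theta_m(i_m,y_m)$ and $i_{m+1}$ is arbitrary.
\end{itemize}
These data form a \textit{frame} on $K$ if the following hold.
\begin{enumerate}[(F1)]
\item Each $E(i)$ is dense in $K$.
\item Each $\theta_m$, viewed as a map $L_m\to L_{m+1}^\Lambda$, is anchored.
\item For every $h:K\to\mathbb R$ and $\varepsilon>0$ there is $n$ such that, along every track, the numbers $h(e_m(i_m,y_m))$ with $m\geq n$ are within $\varepsilon$ of each other.
\end{enumerate}
By (F3), the points $e_m(i_m,y_m)$ converge, uniformly over all tracks. Their limit is the \textit{end} of the track. A track with only finitely many switches ends in some $E(i)$.

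Fix a frame on $K$. We construct a larger continuum $K'$ with a frame of its own.

\medskip\noindent\textbf{The continua $Q_m$.}
We define HI continua $Q_m$, points $w_m\in Q_m$, and maps $\pi_m:Q_m\to L_m$ with right inverses $\sigma_m$. Let $Q_0=L_0$, let $\pi_0$ and $\sigma_0$ be the identity, and choose any $w_0$. Given $Q_m$, form three continua $Y_1\subseteq Y_2\subseteq Y$:
\begin{itemize}
\item $Y_1=L_{m+1}$;
\item $Y_2$ is $Y_1$ with $\Lambda\times Q_m$ attached, by gluing each $\langle s,w_m\rangle$ to $\theta_m(s,\pi_mw_m)$;
\item $Y$ is $Y_2$ with one more copy of $Q_m$ attached, by gluing $w_m$ to $\iota_m\pi_mw_m$. We call this the \textit{plain copy}.
\end{itemize}
The natural map $\Lambda\times Q_m\to Y$ is anchored, because $Q_m$ is a continuum and (F2) applies at $\pi_mw_m$. Apply Proposition \ref{sweep} to this map and to the inclusions of $L_{m+1}$ and of the plain copy. We obtain $q_m:Q_{m+1}\to Y$, a point $w_{m+1}$, and respective lifts
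\[
\theta'_m:\Lambda\times Q_m\to Q_{m+1},\qquad \sigma_{m+1}:L_{m+1}\to Q_{m+1},\qquad \iota'_m:Q_m\to Q_{m+1},
\]
with $\theta'_m$ anchored. (For the last two, evaluate the lifts at a fixed point of $\Lambda$.) Note that
\begin{equation}\label{miss}
w_{m+1}\notin\iota'_m[Q_m],
\end{equation}
since the plain copy neither contains $Y_1$ nor is contained in it.

Define $\pi_{m+1}:Q_{m+1}\to L_{m+1}$ and $\rho_m:Q_{m+1}\to Q_m$ according to the position of $q_m(z)$:
\[
\begin{array}{l|l|l}
q_m(z)&\pi_{m+1}(z)&\rho_m(z)\\ \hline
y\in Y_1&y&w_m\\
\langle s,y\rangle\in\Lambda\times Q_m&\theta_m(s,\pi_my)&y\\
y\text{ in the plain copy}&\iota_m\pi_my&y
\end{array}
\]
The rows agree at the gluing points. The map $\pi_{m+1}\sigma_{m+1}$ is the identity, and
\begin{equation}\label{commute}
\pi_{m+1}\iota'_m=\iota_m\pi_m,\qquad \pi_{m+1}\theta'_m(s,y)=\theta_m(s,\pi_my).
\end{equation}
Let $P=\varprojlim(Q_m,\rho_m)$. This is an HI continuum containing the point $w=(w_m)$.

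\medskip\noindent\textbf{The space $\Phi$.}
Let $\Phi_m$ be $\Lambda\times Q_m$ with $\Lambda\times\{w_m\}$ collapsed to a point $v_m$. Write $[i,y]$ for the class of $\langle i,y\rangle$. Map $\Phi_{m+1}$ to $\Phi_m$ by
\[
[i,z]\mapsto
\begin{cases}
v_m&\text{if }q_m(z)\in Y_1,\\
[s,y]&\text{if }q_m(z)=\langle s,y\rangle\in\Lambda\times Q_m,\\
[i,y]&\text{if }q_m(z)=y\text{ in the plain copy.}
\end{cases}
\]
Let $\Phi=\varprojlim\Phi_m$ and $v=(v_m)$. Forgetting first coordinates gives a map $\Phi\to P$, under which only $v$ goes to $w$.

The \textit{rank} of $x\in\Phi$ is the least $m$ with $x_m\neq v_m$, and the rank of $v$ is $\infty$. The points of rank at most $n$ form an open set. If $x$ has rank at most $n$, then $x_m=[i_m,y_m]$ for $m\geq n$, where $i_m$ and $y_m$ are unique and depend continuously on $x$. By the definitions, $\langle i_m,\pi_my_m\rangle$ is a track. Let $g(x)\in K$ be its end. By (F3), $g$ is continuous on $\Phi\setminus\{v\}$.

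\medskip\noindent\textbf{The extension.}
Put
\[
K'=(K\times\{v\})\cup\{\langle g(x),x\rangle:x\in\Phi\setminus\{v\}\}.
\]
This is a closed subset of $K\times\Phi$. Identify $K$ with $K\times\{v\}$, so that the first projection is a retraction $r:K'\to K$. By construction,
\begin{equation}\label{ends}
\text{every point of $r[K'\setminus K]$ is the end of a track.}
\end{equation}
The rank of a point of $K'$ is the rank of its second coordinate.

For $i\in\Lambda$ and $y\in Q_m$, let $x\in\Phi$ be the thread with $x_m=[i,y]$, $x_{m+1}=[i,\iota'_my]$, $x_{m+2}=[i,\iota'_{m+1}\iota'_my]$, and so on. By \eqref{miss}, $x$ has rank at most $m+1$. Its track is plain, so $g(x)=e_m(i,\pi_my)$. Define
\[
e'_m(i,y)=\langle e_m(i,\pi_my),x\rangle\in K'\setminus K.
\]
The rank of this point does not depend on $i$, and we denote it by $\rk(y)$. The $\Phi_m$-coordinate of $e'_{m+1}(i,\theta'_m(s,y))$ is $[s,y]$. For $y\in Q_m$ and $u\in L_m$ we therefore have
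\begin{equation}\label{rank}
\rk(\iota'_my)=\rk(y)\leq m+1,\qquad \rk(\theta'_m(s,y))\geq\rk(y),\qquad \rk(\sigma_mu)\geq m.
\end{equation}

\begin{proposition}\label{frame}
$K'$ is a continuum, and $(Q_m,\iota'_m,\theta'_m,e'_m)$ is a frame on $K'$.
\end{proposition}

\begin{proof}
Condition (F2) holds by construction. A track $\langle i_m,y_m\rangle$ of the new system projects to a track of the old one, by \eqref{commute}. Also, the $\Phi_m$-coordinate of $e'_k(i_k,y_k)$ is $[i_m,y_m]$ for all $k\geq m$. So (F3) holds for maps that factor through some $K\times\Phi_m$, and hence for all maps.

Fix $i\in\Lambda$. If $x\neq v$ and $x_m=[i_m,y_m]$, then the point $e'_{m+1}(i,\theta'_m(i_m,y_m))$ has $\Phi_m$-coordinate $x_m$. Its $K$-coordinate is $e_{m+1}(i,\theta_m(i_m,\pi_my_m))$, which tends to $g(x)$ by (F3). Thus $\langle g(x),x\rangle$ is in the closure of $E'(i)$. If $a\in E(i)$, write $a=e_m(i,u_m)$ for all large $m$. Then $e'_m(i,\sigma_mu_m)$ tends to $\langle a,v\rangle$, by \eqref{rank}. Since $E(i)$ is dense in $K$, it follows that $E'(i)$ is dense in $K'$. As $E'(i)$ is connected, so is $K'$.
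\end{proof}

Let $p:K'\to P$ be the natural map. Note that $p^{-1}\{w\}=K$.

\begin{proposition}\label{sub}
Let $M$ be a subcontinuum of $K'$.
\begin{enumerate}[\upshape(a)]
\item If $M\cap K=\varnothing$, then $p$ is one-to-one on $M$, and $M$ meets at most one of the sets $E'(i)$.
\item If $M$ meets both $K$ and $K'\setminus K$, then $K\subseteq M$.
\item If $K\subseteq M$, then $M=p^{-1}[p[M]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By compactness, the ranks of the points of $M$ are bounded by some $n$. For $m\geq n$ the coordinate $i_m$ is a map from $M$ into $\Lambda$, so it is constant. Hence $p$ is one-to-one on $M$. At a point of $E'(i)$ we have $i_m=i$ for all large $m$, which gives the second assertion.

(b) Let $M$ contain a point of rank $n<\infty$, and let $m\geq n$. The projection $A$ of $M$ to $Q_{m+1}$ contains $w_{m+1}$, and $q_m[A]\not\subseteq Y_1$. By Proposition \ref{sweep}, $L_{m+1}\subseteq q_m[A\setminus\{w_{m+1}\}]$.

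Fix $s\in\Lambda$ and $a\in E(s)$. For large $m$ write $a=e_m(s,u_m)$. There is a point $\langle g(x^m),x^m\rangle\in M$ whose $\Phi_{m+1}$-coordinate is some $[i,z]$ with $z\neq w_{m+1}$ and $q_m(z)=\theta_m(s,u_m)\in Y_1$. Then $x^m$ has rank $m+1$, and its track begins with $\langle i,\theta_m(s,u_m)\rangle$. Placing $\langle s,u_m\rangle$ in front gives another track. By (F3), $g(x^m)\to a$. Also $x^m\to v$, so $a\in M$. By (F1), $K\subseteq M$.

(c) We may assume $M\neq K'$. Let $\langle g(x),x\rangle\in M\setminus K$, with $x_m=[i_m,y_m]$ for large $m$. For these $m$ we have $q_m(y_{m+1})\notin Y_1$.

Suppose that $q_m(y_{m+1})\notin Y_2$ for all large $m$. By Proposition \ref{sweep}, the image of $M$ in $Y$ contains $Y_2$, and so $M$ projects onto $\Phi_m$. Hence $M$ projects onto $\Phi$. Since $K\subseteq M$, this gives $M=K'$, a contradiction.

Therefore $q_m(y_{m+1})=\langle i_m,y_m\rangle\in\Lambda\times Q_m$ for infinitely many $m$. For each such $m$, the point $y_{m+1}$ determines $x_m$. So no other point of $K'$ has the same image in $P$.
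\end{proof}

\begin{proposition}\label{hi}
If $K$ is HI, then so is $K'$.
\end{proposition}

\begin{proof}
Let $M$ and $M'$ be intersecting subcontinua of $K'$. If both lie in $K$, they are comparable. If both miss $K$, then $M\cup M'$ embeds in the HI continuum $P$ by Proposition \ref{sub}(a), and again they are comparable. Otherwise one of them, say $M$, contains $K$, by Proposition \ref{sub}(b).

The continua $p[M]$ and $p[M']$ are comparable. If $p[M']\subseteq p[M]$, then $M'\subseteq M$ by Proposition \ref{sub}(c). If $p[M]\subsetneq p[M']$, then $M'$ meets both $K$ and $K'\setminus K$. So $K\subseteq M'$, and $M\subseteq M'$ by Proposition \ref{sub}(c).
\end{proof}

\begin{remark}
The ends of tracks with infinitely many switches cannot be left out. If $r$ mapped $K'\setminus K$ into countably many of the sets $E(i)$, then by the Baire Category Theorem the preimage of one of them would have interior. That set would then meet every $E(j)$. So we must admit unwanted composants at each stage, and remove them in the limit.
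\end{remark}

\section{Assembly of a long inverse system}

We define HI continua $K_\alpha$ with frames $(L_m^\alpha,\iota_m^\alpha,\theta_m^\alpha,e_m^\alpha)$ for $\alpha<\omega_1$. For $\beta\leq\alpha$ we will have $K_\beta\subseteq K_\alpha$, a retraction $r_\beta:K_\alpha\to K_\beta$, and maps $\pi_\beta:L_m^\alpha\to L_m^\beta$ with right inverses $\sigma^\alpha:L_m^\beta\to L_m^\alpha$. The maps of each kind are closed under composition. Here the indices on $r$, $\pi$ and $\sigma$ name the stage of the target.

The recursion follows one of two rules. Under \textbf{Rule I}, $\Lambda$ is arbitrary and the sets $E(i)$ are carried along to the end. Under \textbf{Rule II}, $\Lambda$ is a single point and $\iota_m^\alpha=\theta_m^\alpha$ at every stage.

We will always have $K_{\gamma+1}=K_\gamma'$. So for $\gamma<\alpha$, $x\in K_\alpha$ and $y\in L_m^\alpha$, we can define
\[
\rk_\gamma(x)=\text{the rank of }r_{\gamma+1}(x),\qquad \rk_\gamma(y)=\rk(\pi_{\gamma+1}y).
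\]
We maintain two conditions.
\begin{enumerate}[(A)]
\item For each $\beta<\alpha$ and all sufficiently large $m$,
\[
\pi_\beta\iota_m^\alpha=\iota_m^\beta\pi_\beta,\qquad
\pi_\beta\theta_m^\alpha(s,y)=\theta_m^\beta(s,\pi_\beta y),\qquad
r_\beta e_m^\alpha(i,y)=e_m^\beta(i,\pi_\beta y).
\]
The bound on $m$ depends only on $\alpha$ and $\beta$. Under Rule I, the first and third equations hold for all $m$.
\item For $\gamma<\alpha$, $s\in\Lambda$ and $y\in L_m^\alpha$, both $\rk_\gamma(\iota_m^\alpha y)$ and $\rk_\gamma(\theta_m^\alpha(s,y))$ are at least $\rk_\gamma(y)$. Moreover, there is a finite set $F(\alpha,m)\subseteq\alpha$, independent of $s$ and $y$, such that
\[
\rk_\gamma(\theta_m^\alpha(s,y))>m\qquad\text{for all }\gamma\in\alpha\setminus F(\alpha,m).
\]
\end{enumerate}

\begin{proposition}\label{system}
Under either rule there is a system satisfying \textup{(A)} and \textup{(B)}.
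\end{proposition}

\begin{proof}
Let $K_0$ be a point. Let every $L_m^0$ be one fixed non-degenerate metrizable HI continuum \cite{kna}, and put $\iota_m^0(y)=\theta_m^0(s,y)=y$.

\textit{Successor stages.} Let $K_{\alpha+1}=K_\alpha'$, with the frame of Proposition \ref{frame} and the maps $r$, $\pi_m$ and $\sigma_m$ of Section 3. Under Rule II, replace $\theta'_m$ by $\iota'_m$. The result is still a frame, since (F2) and (F3) are then trivial. Condition (A) follows from \eqref{commute} and the definition of $e'_m$. Condition (B) follows from \eqref{commute} and \eqref{rank}, with $F(\alpha+1,m)=F(\alpha,m)\cup\{\alpha\}$.

\textit{Limit stages.} Let $\delta<\omega_1$ be a limit ordinal. Put
\[
K_\delta=\varprojlim_{\beta<\delta}K_\beta,\qquad L_m^\delta=\varprojlim_{\beta<\delta}L_m^\beta.
\]
These are HI continua. Identify $K_\beta$ with the set of threads that are constant from $\beta$ on. For $y\in L_m^\beta$, let $\sigma^\delta(y)$ be the thread with coordinates $\sigma^\gamma(y)$, $\beta\leq\gamma<\delta$. By \eqref{rank},
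\begin{equation}\label{low}
\rk_\gamma(\sigma^\delta y)\geq m\qquad\text{for }y\in L_m^\beta\text{ and }\beta\leq\gamma<\delta.
\end{equation}

Choose $\beta_0<\beta_1<\cdots$ cofinal in $\delta$. Choose integers $0=m_0<m_1<\cdots$ such that (A) holds for the pair $\beta_k<\beta_{k+1}$ whenever $m\geq m_{k+1}$. For $m_k\leq m<m_{k+1}$, put $\beta(m)=\beta_k$ and define
\begin{equation}\label{twist}
\theta_m^\delta(s,y)=\sigma^\delta\big(\theta_m^{\beta(m)}(s,\pi_{\beta(m)}y)\big).
\end{equation}
This map is anchored, because $\theta_m^{\beta(m)}$ is. If $m\geq m_k$, then $\pi_{\beta_k}\theta_m^\delta(s,y)=\theta_m^{\beta_k}(s,\pi_{\beta_k}y)$. The second equation of (A) follows for every $\beta<\delta$ and all large $m$.

Condition (B) holds for $\theta_m^\delta$ with $F(\delta,m)=F(\beta(m),m)$. Indeed, for $\gamma<\beta(m)$ it is inherited from stage $\beta(m)$. For $\gamma\geq\beta(m)$, \eqref{low} and \eqref{rank} give
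\[
\rk_\gamma(\theta_m^\delta(s,y))\geq m+1\geq\rk_\gamma(y).
\]

Under Rule I, let $\iota_m^\delta$ and $e_m^\delta$ be the limits of the earlier maps. The rest of (A) and (B) is immediate.

Under Rule II, put $\iota_m^\delta=\theta_m^\delta$, and omit the variable in $\Lambda$. Let $e_m^\delta(y)$ be the thread whose $\beta$-coordinate is
\[
e_k^\beta\big(\pi_\beta\,\iota_{k-1}^\delta\cdots\iota_m^\delta y\big)\qquad\text{for all large }k.
\]
This value is independent of large $k$, by the part of (A) just proved, and the bound on $k$ does not depend on $y$. The values form a thread by (A) at the earlier stages. Thus $e_m^\delta$ is continuous, $e_{m+1}^\delta\iota_m^\delta=e_m^\delta$, and the third equation of (A) holds for large $m$.

It remains to check (F1) and (F3), under either rule. By (A) and the surjectivity of $\pi_\beta$, we have $r_\beta[E^\delta(i)]=E^\beta(i)$ for all $\beta<\delta$. This gives (F1). Beyond an index depending only on $\beta$ and $\delta$, every track at stage $\delta$ projects to a track at stage $\beta$. So (F3) holds for maps that factor through some $K_\beta$, and hence for all maps.
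\end{proof}

Call $x\in K_\alpha$ \textit{sparse} if for each $n<\omega$ there are only finitely many $\gamma<\alpha$ with $\rk_\gamma(x)\leq n$.

\begin{proposition}\label{sparse}
At any stage $\alpha$, the end of a track with infinitely many switches is sparse.
\end{proposition}

\begin{proof}
Let $x$ be the end of the track $\langle i_k,y_k\rangle$, and fix $n$. Choose $m\geq n$ such that the step from $m$ to $m+1$ is a switch. Let $\gamma\in\alpha\setminus F(\alpha,m)$. By (B), $\rk_\gamma(y_k)>m$ for all $k>m$. By (A), for large $k$ the point $r_{\gamma+1}e_k^\alpha(i_k,y_k)$ equals $e_k^{\gamma+1}(i_k,\pi_{\gamma+1}y_k)$, and so has rank greater than $m$. The points of rank greater than $m$ form a closed set. Therefore $\rk_\gamma(x)>m\geq n$.
\end{proof}

Now put
\[
X=\varprojlim_{\alpha<\omega_1}K_\alpha,\qquad C=\bigcup_{\alpha<\omega_1}K_\alpha\subseteq X.
\]
Then $X$ is a non-degenerate HI continuum, and each $K_\alpha$ is a proper subcontinuum of $X$. We use $r_\alpha$ and $\rk_\gamma$ on $X$ as before.

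\begin{proposition}\label{threads}
Let $x\in X\setminus C$. For uncountably many $\alpha$, the point $r_\alpha(x)$ is the end of a track at stage $\alpha$ with only finitely many switches.
\end{proposition}

\begin{proof}
The rank $\rk_\gamma(x)$ is finite exactly when $r_{\gamma+1}(x)\neq r_\gamma(x)$. Since $x$ is not eventually constant, the set $S$ of such $\gamma$ is uncountable. Hence there is $n$ such that $\rk_\gamma(x)=n$ for infinitely many $\gamma$. It follows that $r_\alpha(x)$ is not sparse for any large $\alpha$. For $\alpha\in S$, the point $r_\alpha(x)$ is the end of a track, by \eqref{ends}. Now apply Proposition \ref{sparse}.
\end{proof}

\section{A continuum with one composant}

\begin{theorem}\label{one}
There is a non-degenerate hereditarily indecomposable continuum $X_1$ with exactly one composant.
\end{theorem}

\begin{proof}
Let $X_1$ be the continuum $X$ produced by Rule II. Since $\iota_m^\alpha=\theta_m^\alpha$, every step of every track is a switch. By Proposition \ref{threads}, $X_1=C$. So any two points of $X_1$ lie in one of the proper subcontinua $K_\alpha$.
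\end{proof}

\begin{remark}
If $\Lambda$ is metrizable, then the last sentence of Proposition \ref{cover} lets us take every $K_\alpha$ and $L_m^\alpha$ metrizable. In particular $X_1$ can be an increasing union of $\omega_1$ metrizable subcontinua. It then embeds in the product of the metrizable spaces $\Phi$ used at the successor stages, and each of its points has only countably many coordinates different from $v$. So $X_1$ is a non-metrizable Corson compact space of weight $\aleph_1$.
\end{remark}

\section{Solution to the composant problem}

\begin{theorem}\label{many}
For every cardinal $\lambda\geq2$ there is a hereditarily indecomposable continuum $X_\lambda$ with exactly $\lambda$ composants.
\end{theorem}

\begin{proof}
If $\lambda$ is finite, let $\Lambda$ be a discrete space with $\lambda-1$ points. If $\lambda$ is infinite, let $\Lambda$ be the one-point compactification of a discrete space of cardinality $\lambda$. In both cases $1+|\Lambda|=\lambda$. Let $X_\lambda$ be the continuum $X$ produced by Rule I.

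Put $L_m=\varprojlim_{\alpha<\omega_1}L_m^\alpha$. By (A), the maps $\iota_m^\alpha$ and $e_m^\alpha$ have limits $\iota_m$ and $e_m:\Lambda\times L_m\to X$. For $i\in\Lambda$ let
\[
E(i)=\bigcup_{m<\omega}e_m[\{i\}\times L_m].
\]
We show that the composants of $X$ are precisely $C$ and the sets $E(i)$.

\textit{Each of these sets is an increasing union of proper subcontinua.} This is clear for $C$. For $E(i)$, note that
\begin{equation}\label{out}
r_{\alpha+1}[E(i)]=E^{\alpha+1}(i)\subseteq K_{\alpha+1}\setminus K_\alpha
\end{equation}
for every $\alpha$. So the continua $e_m[\{i\}\times L_m]$ miss $K_0$.

\textit{The sets cover $X$.} Let $x\in X\setminus C$. By Proposition \ref{threads}, there is a single $m$ such that $r_\alpha(x)\in e_m^\alpha[\Lambda\times L_m^\alpha]$ for uncountably many $\alpha$. For those $\alpha$, the compact sets
\[
\{\langle i,y\rangle\in\Lambda\times L_m:r_\alpha e_m(i,y)=r_\alpha(x)\}
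\]
are non-empty, and they decrease as $\alpha$ increases. A point $\langle i,y\rangle$ in their intersection satisfies $e_m(i,y)=x$.

\textit{No proper subcontinuum meets two of the sets.} Let $M$ be a subcontinuum that meets $E(i)$ and also meets either $C$ or some $E(j)$ with $j\neq i$. We claim that $r_{\alpha+1}[M]$ meets $K_\alpha$ for all large $\alpha$. This is clear if $M$ meets $C$. In the other case it follows from \eqref{out} and Proposition \ref{sub}(a). By \eqref{out}, $r_{\alpha+1}[M]$ also meets $K_{\alpha+1}\setminus K_\alpha$. Proposition \ref{sub}(b) now gives $K_\alpha\subseteq r_{\alpha+1}[M]$. Hence $r_\alpha[M]=K_\alpha$ for all large $\alpha$, and $M=X$.

Applied to singletons, the last statement shows that the sets $C$ and $E(i)$ are pairwise disjoint. They are therefore the composants of $X$, and there are $1+|\Lambda|=\lambda$ of them.
\end{proof}

Theorems \ref{one} and \ref{many} together prove the Main Theorem.

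\begin{remark}
For $\lambda\leq\aleph_0$ the space $\Lambda$ is metrizable, so $X_\lambda$ can be taken of weight $\aleph_1$. By Mazurkiewicz's theorem no smaller weight is possible.
\end{remark}

\section{Related question}

Lipham \cite{lip2} asked whether every indecomposable continuum has a dense widely-connected subset. Choosing one point from each composant cannot produce such a subset when there are fewer than $\mathfrak c$ composants. The continua $X_\lambda$ with $\lambda$ countable are thus natural test cases, and we do not know the answer even for the first of them.

\begin{question}
Does $X_1$ have a dense widely-connected subset?
\end{question}

\end{document}
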